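\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{tikz}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}[1][Proof of Claim~\theclaim]{\begin{proof}[#1]}{\end{proof}}
\newcommand{\EDS}{\textnormal{\textsc{Edge Dominating Set}}}
\newcommand{\XThreeC}{\textnormal{\textsc{Exact Cover by 3-Sets}}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\odd}{odd}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\title{\bfseries A Complexity Dichotomy for Edge Dominating Set\\ on $H$-free Graphs}
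\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, for every graph $H$, the complexity of \EDS{} on graphs with no induced copy of $H$.
The problem is solvable in polynomial time if $H$ is an induced subgraph of $sP_3$ or of $P_4+sP_1$ for some $s$, and it is NP-complete otherwise.
In particular, it is NP-complete on $P_5$-free graphs, which settles a problem of Milani\v{c} [Indian J. Discret. Math., 8(1):43--46, 2022].
We also give a polynomial-time algorithm for $P_7$-free chordal graphs, which closes the cases left open by Hanaka [arXiv:2611.37170, 2026].
\end{abstract}

\section{Introduction}\label{sec:intro}

A set of edges of a graph $G$ is an \emph{edge dominating set} if its endpoints meet every edge of $G$.
We write $\gamma'(G)$ for the smallest size of such a set.
The input of \EDS{} is a graph $G$ and an integer $k$, and the task is to decide whether $\gamma'(G)\le k$.
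Yannakakis and Gavril~\cite{YG80} show that $\gamma'(G)$ is also the smallest size of a maximal matching.
Hence, everything below applies equally to \textsc{Minimum Maximal Matching}.

A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$.
We denote the $t$-vertex path by $P_t$, disjoint union by $+$, and the disjoint union of $s$ copies of $H$ by $sH$.
A basic question about a hard graph problem is which graphs $H$ make it tractable on $H$-free graphs.

For \EDS{}, only part of the answer has been known.
The problem is NP-complete on bipartite graphs~\cite{YG80} and on claw-free graphs~\cite{HK93}.
It is polynomial-time solvable on graphs of bounded clique-width~\cite{EGW01,KR03}, which include the $P_4$-free graphs.
It is also polynomial-time solvable on $sP_2$-free graphs, because these have polynomially many maximal independent sets (see~\cite{S95} and~\cite[Section~1.3]{DKM26}).
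Milani\v{c}~\cite[Problem~2.1]{Milanic22} asks for the complexity on $P_t$-free graphs for $t\ge5$.
Hanaka~\cite{Hanaka26} recently proved NP-completeness on chordal graphs, and even on $P_8$-free chordal graphs.
This answers Milani\v{c}'s question for $t\ge8$, and Hanaka leaves $t\in\{5,6,7\}$ open for chordal graphs.
Dallard, Krbezlija, and Milani\v{c}~\cite{DKM26} classify the distance-$k$ version of the problem on $H$-free graphs for every $k\ge1$.
They describe the classification for $k=0$, which is \EDS{} itself, as largely incomplete.

\subsection{Our contribution}

We complete the classification.

\begin{theorem}\label{thm:main}
Let $H$ be a graph.
If $H$ is an induced subgraph of $sP_3$ or of $P_4+sP_1$ for some $s\ge1$, then \EDS{} is solvable in polynomial time on $H$-free graphs.
Otherwise, it is NP-complete on $H$-free graphs.
\end{theorem}

The proof has three new parts.
We prove NP-completeness on $P_5$-free graphs and on $(P_4+P_2)$-free graphs (Theorem~\ref{thm:hard}).
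We give an algorithm for $sP_3$-free graphs (Theorem~\ref{thm:sp3}), and one for $(P_4+sP_1)$-free graphs (Theorem~\ref{thm:p4}).
Already $2P_3$-free graphs and $(P_4+P_1)$-free graphs have unbounded clique-width and can have exponentially many maximal independent sets, so neither of the two earlier methods applies to them.

The algorithm for $(P_4+sP_1)$-free graphs is the main technical part.
It looks for a largest independent set $I$ such that $G-I$ has a perfect matching, and it finds one by counting.
The tool is an inclusion--exclusion identity, valid in every graph with no small Tutte set, that detects a perfect matching through a signed sum (Lemma~\ref{lem:identity}).
In our setting, each term of the sum is determined by a $P_4$-free subgraph.

We also show that \EDS{} is polynomial-time solvable on $P_7$-free chordal graphs (Theorem~\ref{thm:chordal}).
Thus, unless $\mathrm P=\mathrm{NP}$, the problem is tractable on $P_t$-free graphs exactly for $t\le4$, and on $P_t$-free chordal graphs exactly for $t\le7$.
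This answers the questions of Milani\v{c} and of Hanaka in full.

\subsection{Related work}

Korobitsyn~\cite{Kor92} shows that \textsc{Dominating Set} on $H$-free graphs is polynomial-time solvable if $H$ is an induced subgraph of some $P_4+sP_1$, and NP-complete otherwise.
Distance-$k$ edge domination with $k\ge1$ has the same kind of dichotomy, with $P_{2k+2}+sP_{\max\{k,2\}}$ in place of $P_4+sP_1$~\cite{DKM26}.
Theorem~\ref{thm:main} shows that the case $k=0$ follows a different pattern, with two incomparable tractable families.

Our reductions use a clique of element vertices with pendant leaves, and one gadget for each triple.
This layout is taken from Hanaka~\cite{Hanaka26}, and it appears earlier in the work of Dean et~al.~\cite{Dean} on 2-maximal matchings.
We replace Hanaka's seven-vertex path by two $P_4$-free gadgets.

The algorithm for $sP_3$-free graphs relies on the \emph{amiable families} of Lozin and Mosca~\cite{LM12,Lozin17}, in the form proved by Galby et~al.~\cite{GLMN25}.
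Representing each clique of a $P_3$-free subgraph by one vertex of a matching instance is an idea used for list coloring in~\cite{CHS24,GLMN25}.

The coefficients in Lemma~\ref{lem:identity} are those of the classical inclusion--exclusion formula for the occurrence of at least $r$ events.
The Gallai--Edmonds decomposition has been used to pair off the faces of other complexes defined by matchings; see, for example, Holmsen and Lee~\cite{HL20}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple.
The input graph is $G=(V,E)$, and $n=|V|$.
For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$.
Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is.
We identify a component with its vertex set.
A graph is \emph{chordal} if all its induced cycles are triangles.
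Every $P_4$-free graph with at least two vertices has a partition into two nonempty parts that are complete or anticomplete to each other, and such a partition can be found in polynomial time~\cite{CLS81}.

Let $\nu(F)$ be the size of a maximum matching of a graph $F$, which is computable in polynomial time~\cite{Edmonds65}.
For a vertex set $X$, we abbreviate $\nu(F[X])$ to $\nu(X)$.
The \emph{deficiency} of $F$ is $\df(F)=|V(F)|-2\nu(F)$.
Deleting a vertex changes the deficiency by one, so
\begin{equation}\label{eq:def}
 \df(F-S)\le\df(F)+|S|\qquad\text{for all }S\subseteq V(F).
\end{equation}
Let $\odd(F)$ be the number of components of $F$ of odd order.
A \emph{Tutte set} of $F$ is a set $S$ with $\odd(F-S)>|S|$.
A nonempty graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching.
Such a graph is connected and has odd order.
Let $D(F)$ be the set of vertices missed by at least one maximum matching of $F$.
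We use two classical theorems; see~\cite[Chapter~3]{LP86}.
\begin{itemize}
\item \emph{Tutte--Berge formula.} $\df(F)=\max_{S\subseteq V(F)}\bigl(\odd(F-S)-|S|\bigr)$.
\item \emph{Gallai--Edmonds theorem.} The components of $F[D(F)]$ are factor-critical, and their number is $\df(F)+|N(D(F))|$.
\end{itemize}
In particular, all components of $F$ are factor-critical if and only if $\nu(F-v)=\nu(F)$ for every vertex $v$.
In that case, $F$ has $\df(F)$ components.

We call $I\subseteq V$ \emph{feasible} if $I$ is independent and $G-I$ has a perfect matching.
The following reformulation is standard.

\begin{lemma}\label{lem:reform}
If $I^*$ is a largest feasible set, then
\[
 \gamma'(G)=\frac{n-|I^*|}{2}=n-\max\{|I|+\nu(G-I): I\text{ is independent}\}.
\]
\end{lemma}
\begin{proof}
The feasible sets are exactly the sets of vertices missed by maximal matchings, so the first equality follows from~\cite{YG80}.
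Let $I$ be independent.
Take a maximum matching of $G-I$, and add one incident edge for each vertex outside $I$ that it misses and that is not isolated in $G$.
The result is an edge dominating set with at most $n-|I|-\nu(G-I)$ edges.
For $I=I^*$, this number equals $(n-|I^*|)/2$.
\end{proof}

Membership in NP is clear, so the completeness proofs address hardness only.

\section{NP-completeness on $P_5$-free and $(P_4+P_2)$-free graphs}\label{sec:hard}

This section proves both hardness results with two variants of one construction.

\begin{theorem}\label{thm:hard}
\EDS{} is NP-complete on $P_5$-free graphs and on $(P_4+P_2)$-free graphs.
\end{theorem}

\begin{proof}
We reduce from the NP-complete problem \XThreeC{}~\cite[Problem~SP2]{GJ79}.
We are given a set $X$ of $3\ell$ elements and triples $S_1,\ldots,S_m\subseteq X$, and we must decide whether $\ell$ of the triples are pairwise disjoint.
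We may assume that $m\ge\ell$.

We build two graphs $G_1$ and $G_2$ (see Figure~\ref{fig:gadget}).
Each has a clique $K\supseteq X$, and every vertex of $K$ has its own pendant leaf.
For each $j$, there is a \emph{gadget} consisting of an independent set $A_j$ of four vertices and three cliques $Z_{j,1},Z_{j,2},Z_{j,3}$.
Each of these cliques is complete to $A_j\cup S_j$.
The two graphs differ as follows.
\begin{itemize}
\item In $G_1$, each $Z_{j,k}$ has three vertices, $K=X$, and $A_j$ is complete to $S_j$.
\item In $G_2$, each $Z_{j,k}$ has one vertex, $|K\setminus X|=4(m-\ell)$, and $A_j$ is complete to $K$.
\end{itemize}
There are no other edges.
Both graphs can be built in polynomial time.

\begin{figure}[tbp]
\centering
\begin{tikzpicture}[blk/.style={draw,rounded corners,inner sep=4pt,font=\small}]
\foreach \dx/\gi in {0/1,7.5/2}{
 \node[blk,minimum width=5cm,minimum height=1cm] at (\dx,2.9) {};
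 \node at (\dx-2.1,2.9) {$K$};
 \node[blk,minimum width=1.8cm] (S\gi) at (\dx,2.9) {$S_j$};
 \node[blk,minimum width=1.8cm] (A\gi) at (\dx,0) {$A_j$};
 \foreach \kk/\dd in {1/-1.4,2/0,3/1.4}{
  \node[blk] (Z\gi\kk) at (\dx+\dd,1.4) {$Z_{j,\kk}$};
  \draw[thick] (S\gi)--(Z\gi\kk)--(A\gi);}
 \node at (\dx,-.8) {$G_{\gi}$};}
\draw[thick] (A1.east)--(2.2,0)--(2.2,2.9)--(S1.east);
\draw[thick] (A2.east)--(9.7,0)--(9.7,2.4);
\end{tikzpicture}
\caption{The gadget of the triple $S_j$. A thick line joins two sets that are complete to each other. Each $Z_{j,k}$ is a triangle in $G_1$ and a single vertex in $G_2$. The leaves are not drawn.}
\label{fig:gadget}
\end{figure}

\begin{claim}
The graph $G_1$ is $P_5$-free, and $G_2$ is $(P_4+P_2)$-free.
\end{claim}
\begin{claimproof}
In both graphs, the components left after deleting $K$ are the leaves and the gadgets.
A gadget is obtained by making two $P_4$-free graphs complete to each other, so it is $P_4$-free.
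Hence, every induced path on at least four vertices meets $K$.

In $G_1$, such a path has one vertex or two consecutive vertices in $K$.
The part of the path on either side of them lies in one component of $G_1-K$.
Every vertex of $K$ is complete or anticomplete to that component, so this part has at most one vertex.
Thus, the path has at most four vertices.

In $G_2$, the non-neighbors of a vertex of $K$ are leaves or belong to the sets $Z_{j,k}$.
They form an independent set, so no edge is anticomplete to an induced $P_4$.
\end{claimproof}

\begin{claim}
For $G\in\{G_1,G_2\}$, an exact cover exists if and only if $G$ has a feasible set of size at least $|K|+3m+\ell$.
\end{claim}
\begin{claimproof}
Suppose that an exact cover exists.
Let $I$ consist of all leaves, the set $A_j$ for each triple $S_j$ in the cover, and one vertex from each of $Z_{j,1},Z_{j,2},Z_{j,3}$ for every other $j$.
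Then $I$ is independent and $|I|=|K|+4\ell+3(m-\ell)$.

We describe a perfect matching of $G-I$.
If $S_j$ is in the cover, add a different element of $S_j$ to each $Z_{j,k}$.
This gives three cliques of even size, which we match perfectly.
All of $X$ is now matched.
In $G_1$, what remains of any other gadget is $A_j$ and three disjoint edges.
We select one of these edges and match the ends of the other two to $A_j$.
In $G_2$, what remains of the other gadgets is $m-\ell$ sets $A_j$, and we match their vertices to $K\setminus X$.

Conversely, let $I$ be a feasible set of size at least $|K|+3m+\ell$, and let $M$ be a perfect matching of $G-I$.
At most $|K|$ vertices of $I$ are leaves or lie in $K$.
Moreover, $I$ has at most three vertices in gadget $j$ unless it meets this gadget in exactly $A_j$.
Hence, the latter happens for at least $\ell$ indices $j$.
For such an index, each $Z_{j,k}$ is an odd set of vertices of $G-I$ whose neighborhood in $G-I$ lies in $S_j$.
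Thus, $M$ has an edge between $S_j$ and each $Z_{j,k}$, and all three elements of $S_j$ are matched into gadget $j$.
The triples with these indices are therefore pairwise disjoint.
\end{claimproof}

The theorem follows from the two claims and Lemma~\ref{lem:reform}.
\end{proof}

\section{Algorithms for $sP_3$-free graphs and $P_7$-free chordal graphs}\label{sec:cluster}

Both algorithms of this section confine the independent set in Lemma~\ref{lem:reform} to a $P_3$-free subgraph, that is, to a disjoint union of cliques.
One maximum matching computation then suffices.

\begin{lemma}\label{lem:cluster}
Given $Z\subseteq V$ such that $G[Z]$ is $P_3$-free, we can find in polynomial time an independent set $I\subseteq Z$ maximizing $|I|+\nu(G-I)$.
\end{lemma}
\begin{proof}
For each component $C$ of $G[Z]$, add a new vertex whose neighborhood is $C$.
A subset of $Z$ is independent exactly when it has at most one vertex in each component.
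Hence, the matchings of the new graph correspond to the pairs $(I,M)$ in which $I\subseteq Z$ is independent and $M$ is a matching of $G-I$.
Here $I$ is the set of partners of the new vertices, and the matching has size $|I|+|M|$.
\end{proof}

\begin{theorem}\label{thm:sp3}
For every fixed $s\ge1$, \EDS{} is solvable in polynomial time on $sP_3$-free graphs.
\end{theorem}
\begin{proof}
We use the following result~\cite{LM12,Lozin17}, of which a full proof is given in~\cite[Section~3]{GLMN25}.
For an $sP_3$-free graph, one can compute in time $n^{O(s)}$ a family of $n^{O(s)}$ vertex sets such that each of them induces a $P_3$-free subgraph and every independent set is contained in one of them.
We apply Lemma~\ref{lem:cluster} to each set in the family and take the best value.
Lemma~\ref{lem:reform} then gives $\gamma'(G)$.
\end{proof}

\begin{theorem}\label{thm:chordal}
\EDS{} is solvable in polynomial time on $P_7$-free chordal graphs.
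\end{theorem}
\begin{proof}
For each inclusion-minimal member of $\{N[v]:v\in V\}$, choose one vertex with that closed neighborhood.
Let $Z$ be the set of chosen vertices.
By Lemmas~\ref{lem:reform} and~\ref{lem:cluster}, it suffices to prove two claims.

\begin{claim}
The maximum of $|I|+\nu(G-I)$ over independent sets is attained by a subset of $Z$.
\end{claim}
\begin{claimproof}
Let $I$ be independent and $w\in I\setminus Z$.
Choose $z\in Z$ with $N[z]\subseteq N[w]$.
Then $z\notin I$, and $I'=(I\setminus\{w\})\cup\{z\}$ is independent.
If a matching of $G-I$ contains an edge $zx$, then $x$ is adjacent to $w$, and we can replace $zx$ by $wx$.
Hence, $\nu(G-I')\ge\nu(G-I)$.
Repeating this exchange proves the claim.
\end{claimproof}

\begin{claim}
The graph $G[Z]$ is $P_3$-free.
\end{claim}
\begin{claimproof}
Suppose that $vwv'$ is an induced path in $G[Z]$.
The sets $N[v]$ and $N[w]$ are incomparable, so $v$ has a neighbor $x\notin N[w]$.
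As $w\in N[v]\setminus N[x]$ and $N[v]$ is minimal, $x$ has a neighbor $y\notin N[v]$.
Define $x'$ and $y'$ from $v'$ in the same way.

In the walk $(u_1,\ldots,u_7)=(y,x,v,w,v',x',y')$, we have $u_{i+2}\notin N[u_i]$ for every $i\le5$.
Since $G$ is $P_7$-free, there are indices with $j-i\ge2$ and $u_j\in N[u_i]$.
Choose them with $j-i$ smallest, and note that $j-i\ge3$.
If $u_j=u_i$, then $u_{j-1}\in N[u_i]$, contrary to this choice.
Hence, $u_i,\ldots,u_j$ is an induced cycle on at least four vertices, a contradiction.
\end{claimproof}
This completes the proof of the theorem.
\end{proof}

\section{An algorithm for $(P_4+sP_1)$-free graphs}\label{sec:p4}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:p4}
For every fixed $s\ge1$, \EDS{} is solvable in polynomial time on $(P_4+sP_1)$-free graphs.
\end{theorem}

Throughout the section, $G$ is $(P_4+sP_1)$-free, $V$ is linearly ordered, and $r=s+4$.
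The degrees of all polynomial bounds may depend on $s$, and we do not try to optimize them.

We have two sources of $P_4$-free subgraphs.
First, $G-N[T]$ is $P_4$-free whenever $T$ is an independent set of size $s$.
Second, for an independent set $U$ of size $r$, let
\[
 Y_U=\{v\in V: |N[v]\cap U|\le1\}.
\]
The closed neighborhood of a $P_4$ in $G[Y_U]$ misses at least $r-4=s$ vertices of $U$.
Hence, $G[Y_U]$ is $P_4$-free.

By the first fact, once $s$ vertices of a feasible set $I$ are guessed, the rest of $I$ lies in a $P_4$-free subgraph.
By the second, the components that a Tutte set leaves in $G-I$ also lie in a $P_4$-free subgraph, provided that there are at least $r$ of them.
The difficulty is that $I$ must avoid all Tutte sets at once, and different Tutte sets lead to different subgraphs.

Section~\ref{sec:identity} replaces this universal condition by a signed sum, assuming that there is no small Tutte set.
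Section~\ref{sec:small} secures this assumption by a guess with polynomially many outcomes.
Section~\ref{sec:count} evaluates the sum over all candidates $I$ together, and Section~\ref{sec:algo} gives the algorithm.

\subsection{An identity for perfect matchings}\label{sec:identity}

Let $F$ be an arbitrary graph.
A \emph{packing} of $F$ is a possibly empty family $\cP$ of pairwise disjoint and pairwise anticomplete vertex sets, each inducing a factor-critical subgraph.
We write $N(\cP)$ for the neighborhood in $F$ of the union of its members.
Thus, the members of $\cP$ are components of $F-N(\cP)$.
Define
\[
 h(\cP)=\df\bigl(F-N(\cP)\bigr)-|N(\cP)|,
 \qquad
 \cK(F)=\{\cP:\cP\text{ is a packing and }h(\cP)>0\},
\]
and
\[
 \Phi(F)=\sum_{\cP\in\cK(F),\ |\cP|\ge r}(-1)^{|\cP|-r}\binom{|\cP|-1}{r-1}.
\]

\begin{lemma}\label{lem:identity}
Suppose that $F$ has no Tutte set of size at most $r-2$.
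Then $\Phi(F)=0$ if $F$ has a perfect matching, and $\Phi(F)=1$ otherwise.
\end{lemma}
\begin{proof}
Write $\cK=\cK(F)$.
If $\cP'$ is a subfamily of a packing $\cP$, then $N(\cP')\subseteq N(\cP)$, and~\eqref{eq:def} gives $h(\cP')\ge h(\cP)$.
Hence, $\cK$ is closed under taking subfamilies.
Since $h(\emptyset)=\df(F)$, the family $\cK$ is empty if $F$ has a perfect matching, and then $\Phi(F)=0$.
From now on, assume that $F$ has no perfect matching, so that $\emptyset\in\cK$.

Let $\cD$ be the packing formed by the components of $F[D(F)]$.
A \emph{circuit} is a packing $\cT$ that is inclusion-minimal subject to $|\cT|>|N(\cT)|$.
The neighborhood of a circuit is a Tutte set, so every circuit has at least $r$ members.

\begin{claim}\label{claim:circuit}
Let $\cT$ be a circuit.
Then $\cT\subseteq\cD$.
Moreover, $h(\cP\cup\cT)\ge h(\cP)$ whenever $\cP\cup\cT$ is a packing.
\end{claim}
\begin{claimproof}
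Let $S=N(\cT)$ and $T\in\cT$.
By minimality and Hall's theorem, we can assign to the members of $\cT\setminus\{T\}$ distinct neighbors in $S$.
Since $|\cT|>|S|$, all of $S$ is used.
In other words, $S$ can be matched into distinct members of $\cT\setminus\{T\}$.

A maximum matching of $F-S$ misses exactly one vertex in each member of $\cT$.
We may prescribe these vertices freely, because the members are factor-critical components of $F-S$.
By adding the edges that match $S$, we obtain a matching of $F$ that misses exactly $\df(F-S)-|S|$ vertices, among them any chosen vertex of $T$.
This matching is maximum by~\eqref{eq:def}.
Thus, $T\subseteq D(F)$ and $\df(F)=\df(F-S)-|S|$.
For $x\in S$, inequality~\eqref{eq:def} gives
\[
 \df(F-x)\ge\df(F-S)-(|S|-1)=\df(F)+1,
\]
so $x\notin D(F)$.
As $T$ is connected and $N(T)\subseteq S$, we conclude that $T\in\cD$.

Now suppose that $\cP\cup\cT$ is a packing.
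Put $F'=F-N(\cP)$ and $S'=S\setminus N(\cP)$.
Then $N(\cP\cup\cT)$ is the disjoint union of $N(\cP)$ and $S'$, and the members of $\cT$ are components of $F'-S'$.
Matching $S'$ into distinct members of $\cT$ as above gives $\df(F')\le\df(F'-S')-|S'|$.
Subtracting $|N(\cP)|$ from both sides yields $h(\cP)\le h(\cP\cup\cT)$.
\end{claimproof}

\begin{claim}\label{claim:extend}
For every $\cP\in\cK$, there is a circuit $\cT$ such that $\cP\cup\cT$ is a packing.
\end{claim}
\begin{claimproof}
Let $F'=F-N(\cP)$, and let $\cP'$ be the family of components of $F'[D(F')]$.
This is a packing of $F$.
It contains $\cP$, since the members of $\cP$ are factor-critical components of $F'$.
By the Gallai--Edmonds theorem and $h(\cP)>0$,
\[
 |\cP'|=\df(F')+|N_{F'}(D(F'))|>|N(\cP)|+|N_{F'}(D(F'))|\ge|N(\cP')|.
\]
Hence, $\cP'$ contains a circuit.
\end{claimproof}

We group the packings $\cP\in\cK$ according to $\cB=\cP\setminus\cD$.
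Each such $\cB$ belongs to $\cK$, so by Claim~\ref{claim:extend} we can fix a circuit $\cT_{\cB}$ such that $\cB\cup\cT_{\cB}$ is a packing.
By Claim~\ref{claim:circuit}, $\cT_{\cB}\subseteq\cD$.

Let $\cP$ be in the group of $\cB$.
Any two members of $\cP\cup\cT_{\cB}$ lie together in one of the packings $\cP$, $\cD$, and $\cB\cup\cT_{\cB}$.
Hence, $\cP\cup\cT_{\cB}$ is a packing, and it belongs to $\cK$ by Claim~\ref{claim:circuit}.
The group of $\cB$ is therefore closed under adding and removing members of $\cT_{\cB}$.
Consequently, $\cK$ is partitioned into families of the form
\[
 \{\cP_0\cup\cT':\cT'\subseteq\cT\},\qquad\text{where }\cP_0\cap\cT=\emptyset\text{ and }|\cT|\ge r.
\]

Let $p(x)=\prod_{i=1}^{r-1}(1-x/i)$.
On one such family, the sum of $(-1)^{|\cP|}p(|\cP|)$ is, up to sign, a finite difference of $p$ of order $|\cT|$.
It vanishes because $p$ has degree $r-1$.
Finally, $p(0)=1$, $p(j)=0$ for $0<j<r$, and $p(j)=(-1)^{r-1}\binom{j-1}{r-1}$ for $j\ge r$.
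Therefore,
\[
 0=\sum_{\cP\in\cK}(-1)^{|\cP|}p(|\cP|)=1-\Phi(F).\qedhere
\]
\end{proof}

\subsection{Excluding small Tutte sets}\label{sec:small}

For $Q\subseteq V$, we partition $V$ into \emph{$Q$-classes}.
Each vertex of $Q$ is a class by itself, and two vertices outside $Q$ are in the same class if they have the same neighbors in $Q$.
The \emph{$Q$-profile} of a set $I\subseteq V$ is the list of the numbers $|I\cap Z|$ over all $Q$-classes $Z$.
If $|Q|$ is bounded, there are only polynomially many $Q$-profiles.

\begin{lemma}\label{lem:small}
There is a constant $q$, depending only on $s$, with the following property.
For every feasible set $I^*$, there is a set $Q\subseteq V\setminus I^*$ with $|Q|\le q$ such that at least one of the following holds.
\begin{enumerate}
\item[\textup{(a)}] Both $G[Q]$ and $G-I^*-Q$ have perfect matchings, and the latter has at least $r$ components.
\item[\textup{(b)}] For every set $I$ with the same $Q$-profile as $I^*$, the graph $G-I$ has no Tutte set of size at most $r-2$.
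\end{enumerate}
\end{lemma}
\begin{proof}
We first note that an induced subgraph of $G$ with fewer than $r$ components has a dominating set of size at most $2r$.
If it contains an induced $P_4$, take this path and a maximal independent set among the vertices anticomplete to it; the latter set has fewer than $s$ vertices.
Otherwise, each component is a connected $P_4$-free graph and is dominated by at most two vertices.

Let $M$ be a perfect matching of $G^*=G-I^*$.
We define disjoint sets $Q_1,\ldots,Q_{r-1}$ in turn, each a union of edges of $M$.
If $G^*-(Q_1\cup\cdots\cup Q_{i-1})$ has at least $r$ components, then (a) holds with $Q=Q_1\cup\cdots\cup Q_{i-1}$, and we stop.
Otherwise, let $Q_i$ consist of a dominating set of this graph of size at most $2r$, together with the partners of its vertices in $M$.

Suppose that we never stop, and let $Q_0=Q_1\cup\cdots\cup Q_{r-1}$.
Then $|Q_0|\le4r^2$, and every vertex of $G^*-Q_0$ has a neighbor in each of $Q_1,\ldots,Q_{r-1}$.
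For every two distinct $Q_0$-classes, \emph{mark} $r-1$ edges of $M$ between them, or all such edges if there are fewer.
Let $Q$ consist of $Q_0$ and the ends of the marked edges.
The size of $Q$ is bounded in terms of $s$, and every $Q$-class is contained in a $Q_0$-class.

To prove (b), let $I$ have the same $Q$-profile as $I^*$, and let $S\subseteq V\setminus I$ with $|S|\le r-2$.
Note that $I\cap Q=\emptyset$.

\begin{claim}\label{claim:class}
Each $Q_0$-class meets at most one component of $G-I-S$.
\end{claim}
\begin{claimproof}
It suffices to consider a class $Z$ that is disjoint from $Q_0$ and not contained in $I$.
Since $|Z\cap I|=|Z\cap I^*|$, the class contains a vertex of $G^*-Q_0$.
Choose $i\ge1$ with $Q_i\cap S=\emptyset$.
That vertex has a neighbor in $Q_i$.
This neighbor is adjacent to all of $Z$ and lies outside $I\cup S$.
\end{claimproof}

Choose a bijection $\varphi\colon V\setminus I^*\to V\setminus I$ that keeps every vertex in its $Q$-class.
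In particular, $\varphi$ fixes each vertex of $Q$.
The pairs $\{\varphi(a),\varphi(b)\}$ with $ab\in M$ partition $V\setminus I$, although they need not be edges.

Suppose that for some $ab\in M$, the vertices $\varphi(a)$ and $\varphi(b)$ lie in different components of $G-I-S$.
Then $ab$ is not marked, since otherwise they would be adjacent.
By Claim~\ref{claim:class}, the $Q_0$-classes of $a$ and $b$ are distinct.
Hence, there are $r-1$ marked edges between these classes.
They are pairwise disjoint and avoid $I$, so one of them also avoids $S$.
By Claim~\ref{claim:class}, this edge joins the two components, a contradiction.

It follows that every odd component of $G-I-S$ contains a vertex that is paired with a vertex of $S$.
Thus, $\odd(G-I-S)\le|S|$.
\end{proof}

\subsection{Evaluating the sum}\label{sec:count}

We begin with a dynamic program for $P_4$-free graphs.
Let $F$ be a graph whose vertices are linearly ordered and carry colors (not necessarily a proper coloring), and let $Y\subseteq V(F)$.
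A pair $(I,P)$ is \emph{admissible} if $I$ is independent, $P\subseteq Y\setminus I$, and all components of $F[P]$ are factor-critical.
For such a pair, let $R=Y\setminus(I\cup N[P])$.

The \emph{leaders} of a set $P$ are obtained by taking the least vertex of each component of $F[P]$ and keeping the $r$ least of these, or all of them if there are fewer.
The \emph{type} of $(I,P)$ consists of the number of vertices of $I$ of each color, the numbers $|P|$, $\nu(P)$, $|R|$, $\nu(R)$, and the set of leaders of $P$.

\begin{lemma}\label{lem:dp}
If $F$ is $P_4$-free and the number of colors is bounded, then we can compute the number of admissible pairs of each type in polynomial time.
We can also find a pair of any type that occurs.
\end{lemma}
\begin{proof}
Decompose $F$ recursively into two parts that are complete or anticomplete to each other.
For each set $W$ in the decomposition, consider all triples $(I,P,R)$ of pairwise disjoint subsets of $W$ with $P,R\subseteq Y$.
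The \emph{summary} of a triple consists of the data listed in the definition of a type, the value $\nu^-(P)=\min_{v\in P}\nu(P\setminus\{v\})$ (which is $\infty$ for $P=\emptyset$), and the truth values of three statements:
\begin{enumerate}
\item[(i)] $I$ is independent;
\item[(ii)] $P$ is anticomplete to $R$;
\item[(iii)] every vertex of $(W\cap Y)\setminus(I\cup P\cup R)$ has a neighbor in $P$.
\end{enumerate}
There are polynomially many summaries.
For $W=V(F)$, statements (ii) and (iii) together say that $R=Y\setminus(I\cup N[P])$.
Hence, the admissible pairs correspond to the triples that satisfy (i)--(iii) and $\nu^-(P)\ge\nu(P)$.

Let $W_1,W_2$ be the two parts of $W$, and let $(I_i,P_i,R_i)$ be the restriction of a triple to $W_i$.
We check that the summaries of the two restrictions determine the summary of the triple.
Cardinalities always add.

Suppose that $W_1$ is anticomplete to $W_2$.
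Then the values of $\nu$ add, and each statement holds exactly when it holds in both parts.
The leaders are the $r$ least among the leaders of $P_1$ and $P_2$, and
$\nu^-(P)=\min\{\nu^-(P_1)+\nu(P_2),\ \nu(P_1)+\nu^-(P_2)\}$.

Suppose that $W_1$ is complete to $W_2$.
For $X_1\subseteq W_1$ and $X_2\subseteq W_2$, we have the known formula
\begin{equation}\label{eq:join}
 \nu(X_1\cup X_2)=\min\Bigl\{\Bigl\lfloor\tfrac{|X_1|+|X_2|}{2}\Bigr\rfloor,\ |X_1|+\nu(X_2),\ |X_2|+\nu(X_1)\Bigr\}.
\end{equation}
Indeed, all three terms are upper bounds.
A set attaining the Tutte--Berge formula leaves a connected graph, contains $X_1$, or contains $X_2$, and the corresponding term is then a lower bound.
Formula~\eqref{eq:join} gives $\nu(P)$ and $\nu(R)$.
It also gives $\nu^-(P)$: for each nonempty $P_i$, substitute $|P_i|-1$ and $\nu^-(P_i)$ for $|P_i|$ and $\nu(P_i)$, and take the smaller result.
This is correct because the right-hand side of~\eqref{eq:join} is monotone in $\nu(X_i)$.

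Statement (i) holds exactly when it holds in both parts and $I_1$ or $I_2$ is empty.
Statement (ii) holds exactly when it holds in both parts and, for each $i$, one of $P_i$ and $R_{3-i}$ is empty.
Statement (iii) holds exactly when, for each $i$, it holds in $W_i$ or $P_{3-i}\ne\emptyset$.
If both $P_1$ and $P_2$ are nonempty, then $F[P]$ is connected, and its only leader is the least of their leaders.
Otherwise, the leaders are inherited.

Thus, we can count the triples with each summary from the bottom up, by multiplying counts over all pairs of summaries.
All counts are at most $4^{|V(F)|}$.
A pair of a given type is found by tracing the computation back.
\end{proof}

We will need to work with two $P_4$-free subgraphs at once: one contains $I$, and the other is $G[Y_U]$.
The next lemma allows us to separate them.

A \emph{box} is a pair $(A,B)$ of disjoint subsets of $V$ such that $A$ is independent and anticomplete to $B$.
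Its \emph{members} are the independent sets $I$ with $A\subseteq I\subseteq A\cup B$.
To \emph{split} a box is to give a list of boxes whose sets of members partition the set of its members.

\begin{lemma}\label{lem:split}
Given a box $(A,B)$ and a vertex $u\in V$, we can split the box in polynomial time into boxes $(A',B')$ such that $B'\subseteq B$ and $B'\cap N(u)$ is anticomplete to $B'\setminus N[u]$.
\end{lemma}
\begin{proof}
Let $W=B\setminus N[u]$.
We classify the members $I$ by the set $T$ of the $s$ least vertices of $I\cap W$, where $T=I\cap W$ if $|I\cap W|<s$.
The members with a given $T$ of size less than $s$ form the box $(A\cup T,\ B\setminus(N[T]\cup W))$, which is as required.
The members with a given $T$ of size $s$ form the box $(A\cup T,B_1)$, where
\[
 B_1=B\setminus\bigl(N[T]\cup\{w\in W:w<\max T\}\bigr).
\]
The set $B_1\cup\{u\}$ is disjoint from $N[T]$, so it induces a $P_4$-free graph.

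We show that the sets $N(a)\cap B_1\cap W$ for $a\in B_1\cap N(u)$ form a chain under inclusion.
Otherwise, there are $a,a'\in B_1\cap N(u)$ and $c,c'\in B_1\cap W$ such that $ac,a'c'\in E$ and $ac',a'c\notin E$.
If $cc'\in E$, then $u\,a\,c\,c'$ is an induced path.
If $aa'\notin E$, then $c\,a\,u\,a'$ is an induced path.
In the remaining case, $c\,a\,a'\,c'$ is an induced path.
Each case contradicts $P_4$-freeness.

List $B_1\cap N(u)$ as $a_1,\ldots,a_t$ so that these sets are nonincreasing.
We split $(A\cup T,B_1)$ according to the first $a_i$ that belongs to $I$, if any.
This gives the boxes
\[
 \bigl(A\cup T\cup\{a_i\},\ B_1\setminus(N[a_i]\cup\{a_1,\ldots,a_{i-1}\})\bigr)\quad(1\le i\le t)
 \qquad\text{and}\qquad
 \bigl(A\cup T,\ B_1\setminus N(u)\bigr).
\]
For $j>i$, all neighbors of $a_j$ in $B_1\cap W$ lie in $N[a_i]$.
Hence, all these boxes are as required.
\end{proof}

For a set $Q$, a $Q$-profile $\pi$, and a box $(A,B)$, define
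\[
 \Psi_{Q,\pi}(A,B)=\sum_I\bigl(1-\Phi(G-I)\bigr),
\]
where $I$ ranges over the members of the box with $Q$-profile $\pi$.

\begin{lemma}\label{lem:psi}
If $|Q|\le q$ and $G[B]$ is $P_4$-free, then $\Psi_{Q,\pi}(A,B)$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Color each vertex by its $Q$-class and by whether it lies in $A$, in $B$, or in neither.
The color counts of an independent set then show whether it is a member with $Q$-profile $\pi$.
Lemma~\ref{lem:dp}, applied to $G[A\cup B]$ with $Y=\emptyset$, gives the number of such members.

It remains to compute $\sum_I\Phi(G-I)$.
This is a weighted sum over pairs $(I,\cP)$, where $\cP$ is a packing of $G-I$ with at least $r$ members.
We identify $\cP$ with the union $P$ of its members.
The leaders of $P$ form an independent set $U$ of size $r$, and we treat each of the at most $n^r$ choices of $U$ separately.
Fix $U$, and let $Y=Y_U$.

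Let $(I,P)$ be a pair with leader set $U$.
Since the vertices of $U$ lie in different components of $G[P]$, we have $P\subseteq Y$.
A vertex outside $N[P]$ has no neighbor in $U$, so it also lies in $Y$.
Hence,
\[
 R:=V\setminus(I\cup N[P])=Y\setminus(I\cup N[P]).
\]
Deleting the neighborhood of $\cP$ from $G-I$ leaves the disjoint union of $G[P]$ and $G[R]$.
Therefore, in $G-I$,
\begin{equation}\label{eq:type}
 |\cP|=|P|-2\nu(P),\qquad
 h(\cP)=|\cP|+\bigl(|R|-2\nu(R)\bigr)-\bigl(n-|I|-|P|-|R|\bigr).
\end{equation}

Apply Lemma~\ref{lem:split} successively for each of the $r$ vertices $u\in U$.
This splits $(A,B)$ into polynomially many boxes, and it suffices to compute the contribution of one of them, say $(A',B')$.
A vertex $x\notin Y$ has at least two neighbors in $U$, whereas $|N[y]\cap U|\le1$ for $y\in Y$.
Thus, some $u\in U$ satisfies $x\in N(u)$ and $y\notin N[u]$.
It follows that $B'\setminus Y$ is anticomplete to $B'\cap Y$.

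Let $F$ be the disjoint union of $G[Y]$ and $G[(A'\cup B')\setminus Y]$.
Both graphs are $P_4$-free, and hence so is $F$.
Moreover, $F$ agrees with $G$ on $Y$ and on $A'\cup B'$.
Color $F$ as above, using $A'$ and $B'$.
The pairs that we must sum over are then exactly the admissible pairs of $F$ in which $I$ is a member of $(A',B')$ with $Q$-profile $\pi$ and $P$ has leader set $U$.
These conditions depend only on the type.
By~\eqref{eq:type}, so do the condition $h(\cP)>0$ and the weight of the pair.
Lemma~\ref{lem:dp} now gives the contribution of $(A',B')$.
\end{proof}

\subsection{The algorithm}\label{sec:algo}

\begin{proof}[Proof of Theorem~\ref{thm:p4}]
The algorithm generates polynomially many candidate sets, tests each for feasibility with a maximum matching algorithm, and returns a largest feasible candidate.
The candidates come from three steps.

\medskip\noindent\emph{Step 1.}
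Every set of fewer than $s$ vertices is a candidate.

\medskip\noindent\emph{Step 2.}
Consider each set $Q$ with $|Q|\le q$ such that $G[Q]$ has a perfect matching, and each independent set $U\subseteq V\setminus Q$ of size $r$.
Put $Y=Y_U\setminus Q$ and $A=V\setminus(Q\cup Y)$.
If $A$ is independent, find a largest independent set $J\subseteq Y\setminus N(A)$ such that $G[Y\setminus J]$ has a perfect matching.
This is done by Lemma~\ref{lem:dp} on $G[Y]$, with $P=\emptyset$ and with colors indicating membership in $N(A)$.
If $J$ exists, then $A\cup J$ is a candidate.
Note that it is feasible.

\medskip\noindent\emph{Step 3.}
Consider each set $Q$ with $|Q|\le q$, each $Q$-profile $\pi$, and each independent set $A$ of size $s$.
Put $B=V\setminus N[A]$, so that $G[B]$ is $P_4$-free.
If $\Psi_{Q,\pi}(A,B)>0$, repeat the following while $B\ne\emptyset$.
Choose $v\in B$, split the box into $(A\cup\{v\},B\setminus N[v])$ and $(A,B\setminus\{v\})$, and continue with one of the two on which $\Psi_{Q,\pi}$ is positive.
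One of them qualifies because $\Psi_{Q,\pi}$ is additive under splitting.
The final set $A$ is a candidate.

\medskip
By Lemmas~\ref{lem:dp} and~\ref{lem:psi}, the running time is polynomial.
Let $I^*$ be a largest feasible set.
We show that some feasible candidate has size at least $|I^*|$.
If $|I^*|<s$, Step~1 provides one.
Otherwise, let $Q$ be given by Lemma~\ref{lem:small}.

Suppose that (a) holds, and let $U$ contain one vertex from each of $r$ components of $G-I^*-Q$.
Every vertex of this graph lies in $Y_U$.
Hence, in Step~2 for $Q$ and $U$, we have $A\subseteq I^*$, and $I^*\setminus A$ satisfies the requirements on $J$.
The resulting candidate is feasible and has size at least $|I^*|$.

Suppose that (b) holds.
Consider Step~3 for $Q$, the $Q$-profile $\pi$ of $I^*$, and a set $A$ of $s$ vertices of $I^*$.
Lemma~\ref{lem:identity} applies to $G-I$ for every $I$ with $Q$-profile $\pi$.
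Therefore, for every box, $\Psi_{Q,\pi}$ is the number of feasible members with $Q$-profile $\pi$.
It is positive on the initial box, which has $I^*$ as a member.
The only member of the final box is the candidate.
Thus, the candidate is feasible and has $Q$-profile $\pi$, so its size is $|I^*|$.

In all cases, Lemma~\ref{lem:reform} gives $\gamma'(G)$.
\end{proof}

\section{The dichotomy}\label{sec:dichotomy}

We now combine the results above with three known hardness theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $H'$ is an induced subgraph of $H$, then every $H'$-free graph is $H$-free.
The polynomial cases therefore follow from Theorems~\ref{thm:sp3} and~\ref{thm:p4}.

Let $H$ be any other graph.
If $H$ contains a triangle, then all bipartite graphs are $H$-free, and the problem is NP-complete by~\cite{YG80}.
If $H$ has an induced cycle of length at least four, then all chordal graphs are $H$-free, and it is NP-complete by~\cite[Theorem~1]{Hanaka26}.
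If $H$ is a forest with a vertex of degree at least three, then all claw-free graphs are $H$-free, and it is NP-complete by~\cite{HK93}.

In the remaining case, $H$ is a disjoint union of paths.
Since $H$ is not an induced subgraph of any $sP_3$, some component has at least four vertices.
Since $H$ is not an induced subgraph of any $P_4+sP_1$, either this component has at least five vertices or another component has an edge.
Thus, $H$ contains an induced $P_5$ or an induced $P_4+P_2$, and Theorem~\ref{thm:hard} applies.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:chordal}, together with NP-completeness on $P_8$-free chordal graphs~\cite[Corollary~1]{Hanaka26}, give the exact thresholds for forbidden paths.

\begin{corollary}
On $P_t$-free graphs, \EDS{} is polynomial-time solvable for $t\le4$ and NP-complete for $t\ge5$.
On $P_t$-free chordal graphs, it is polynomial-time solvable for $t\le7$ and NP-complete for $t\ge8$.
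\end{corollary}

\subsection*{Disclosure of Generative AI Use}

The proofs and the text of this paper were produced by Claude (Anthropic).

\end{document}
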